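\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}\DeclareMathOperator{\wel}{wel}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Aut}{Aut}

\title{A Caporaso--Harris type formula for Welschinger invariants\\
with contact conditions and multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the Itenberg--Kharlamov--Shustin recursion for real rational plane curves to an infinite system of recursions, given by the Hamiltonians of the Toda lattice. The system computes the signed numbers of real rational curves having contacts of any odd orders with real arcs and of any orders with imaginary arcs. It also computes the Welschinger invariants of the plane blown up at any number of real and imaginary points, for all non-empty real configurations of point constraints.
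\end{abstract}

\section{Introduction}

Welschinger invariants \cite{W} are signed numbers of real rational curves through a generic real configuration of points. Itenberg, Kharlamov and Shustin \cite{IKS} computed them, for toric Del Pezzo surfaces and real points, by a recursion of Caporaso--Harris type \cite{CH}. Formulas of this kind were later found for imaginary points in the plane \cite{ABLM} and for non-toric Del Pezzo surfaces \cite{IKS2,Br}. A parameter $q$, with $q=-1$ giving the real count, was introduced in \cite{BG,GS}. In these works the constraints are simple points, and the absolute invariants are reached for at most eight blow-ups of the plane. For more blow-ups there is a recursion of a different nature, the open WDVV relations \cite{HS,Ch}, and a conjectural description by $q=-1$ \cite{AB}.

The aim of this paper is a Caporaso--Harris type formula with neither restriction. Its $k$-th equation removes a real contact condition of order $k$ if $k$ is odd, and two conjugate contact conditions of order $k/2$ if $k$ is even (Theorem~\ref{main}). The first equation is the genus zero formula of \cite{IKS} for the plane. Real counts with contact conditions were introduced by Shustin \cite{Sh}; I know of no published general formula for them. A point of any multiplicity is a universal combination of contact conditions (Theorem~\ref{inv}), so the formula applies to any number of blow-ups. For real contacts it can be solved in terms of the usual Welschinger invariants (Corollary~\ref{real}).

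Several ideas are borrowed. Over $\C$, McDuff and Siegel \cite{MS} related contacts to blow-ups, and \cite{BGM} gives a Caporaso--Harris formula with descendants. Our expansion of a multiple point has the shape of the abelianization formula of \cite{MPS}. We treat the Welschinger sign as an orientation, as in \cite{So}, and express it through area and rotation, as in \cite{Mi2}. We use the tropical discs of Gross \cite{Gr}, and our vertex weights are combinations of those of Blechman and Shustin \cite{BS}.

Section 2 defines the counts, and Section 3 states the results. Invariance is proved in Section 4 and the recursion in Section 5. Section 6 lists what is not obtained.

\section{Preliminaries}

\subsection{Signed counts}\label{counts}

Fix $d\ge1$ and put $n=3d-1$. For a real immersed rational curve $C$, let $\wel(C)=(-1)^s$, where $s$ is the number of solitary nodes of a small real nodal perturbation of $C$. This sign is locally constant on immersions. The real curves below have real branches, because one of $d,n$ is odd.

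A \emph{contact condition of order $k$} is given by a smooth arc centred at a point. It requires a branch of the curve to meet the arc there with multiplicity at least $k$. Let $\lambda$ be a partition of $n$. A \emph{configuration of type $\lambda$} has a real contact condition of order $k$ for each odd part $k$. For each even part $2k$, it has two conjugate conditions of order $k$ at imaginary points. For a generic configuration, the rational plane curves of degree $d$ that satisfy it are immersed and finite in number (Lemma~\ref{good}). Let $W_d(\lambda)$ be the sum of $\wel$ over the real ones.

Now take generic real points with multiplicities $m=(m_i)$, and generic conjugate pairs with multiplicities $m'=(m'_j)$, where $\sum m_i+2\sum m'_j=n$. Let $W_d(m;m')$ be the number of real rational curves of degree $d$ with these multiple points, counted with the local degrees defined in Lemma~\ref{signpart}. For an immersed curve the local degree is the sign $\wel$ of its strict transform.

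We use the following fact \cite[\S2.2]{CH}: at a general member of a family of birational maps, a non-trivial tangent direction of the family gives a non-zero section of the normal sheaf modulo torsion. Suppose that some multiplicity is $1$, and forget that point. The strict transform then moves and has normal sheaf of degree $0$, so this sheaf is trivial. Hence all the counted curves are regular, immersed, and transverse to the exceptional divisors. In this case $W_d(m;m')$ is therefore \emph{the Welschinger invariant of the plane blown up at the multiple points}, with the simple points as constraints. The other surfaces of \cite{IKS} are included, since $\PP^1\times\PP^1$ blown up once is the plane blown up twice.

\subsection{Residues and signatures}\label{residues}

Consider $N$ holomorphic equations on an $N$-dimensional manifold with a volume form. Assume that the algebra $V$ of the zero scheme is finite-dimensional. The Grothendieck residue gives a non-degenerate symmetric form on $V$, which varies continuously in finite proper families \cite[Ch.~5]{GH}. A simple zero with Jacobian $J$ contributes $ab/J$ to $\langle a,b\rangle$. For a real system, the signature is the sum of the local degrees of the real zeros \cite{EL}.

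Let a finite group act on $V$ by linear and antilinear maps preserving $\operatorname{Re}\langle\,,\rangle$. Choose an invariant maximal positive real subspace $V_+$, and put $\sig(\tau)=\tr(\tau|V_+)$. As for the $G$-signature \cite{AS}, this is independent of $V_+$ and constant in families. For a real structure $\tau$ it is the signature. We may choose $V_+$ compatibly with the splitting of $V$ into local algebras, so only the zeros fixed by $\tau$ contribute. If $\tau$ is antilinear, a simple fixed zero contributes $\sgn J$.

\section{Welschinger invariants with contacts and multiple points}

\subsection{Invariance}

Let $\mathsf p_k$ and $\mathsf e_m$ be the power sums and the elementary symmetric functions. Obtain $\mathsf e_m^{(2)}$ from $\mathsf e_m$ by the substitution $\mathsf p_k\mapsto\mathsf p_{2k}$.

\begin{theorem}\label{inv}
The numbers $W_d(\lambda)$ and $W_d(m;m')$ do not depend on the generic configuration. If $\chi_d$ is the linear form on symmetric functions of degree $n$ with $\chi_d(\mathsf p_\lambda)=W_d(\lambda)$, then
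\begin{equation}\label{expand}
W_d(m;m')=\chi_d\Big(\prod_i\mathsf e_{m_i}\prod_j\mathsf e^{(2)}_{m'_j}\Big).
\end{equation}
\end{theorem}

\subsection{Recursive formula}

Put $[k]=(q^{k/2}-q^{-k/2})/(q^{1/2}-q^{-1/2})$. By $q=-1$ we always mean $q^{1/2}=i$. Let $\mathcal A$ be the algebra with basis $M^v$, $v\in\Z^2$, and product $M^vM^{v'}=q^{v\wedge v'/2}M^{v+v'}$. For $B=\sum B_vM^v$, put $\tr B=B_0$. Define $c_k(B)$ by inverting a series:
\begin{equation}\label{ck}
\zeta=\exp\tr\log(w-B)\quad\Longleftrightarrow\quad w=\zeta+\sum_{k\ge0}c_k(B)\zeta^{-k}.
\end{equation}
For $k\ge1$ put $H_k=c_k/[k]$. By Lagrange inversion,
\[
H_k(B)=-\frac1{k[k]}\cdot\Big(\text{coefficient of $z^{k+1}$ in }\exp\Big(-k\sum_{j\ge1}\tr(B^j)\frac{z^j}j\Big)\Big).
\]

Let $X=M^{(-1,0)}$ and $Y=M^{(0,-1)}$, so that $XY=qYX$. To a series $Z$ in variables $\alpha_k,\beta_k,t_k$, $k\ge1$, attach the operator
\begin{gather*}
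L=Y+V(X)+Y^{-1}E(q^{-1/2}X),\\
V(X)=\sum_k[k]\Big(\beta_kX^k+\frac{\partial Z}{\partial\alpha_k}X^{-k}\Big),\qquad
E(X)=X^{-1}\exp\sum_k\Big(\alpha_kX^k+\frac{\partial Z}{\partial\beta_k}X^{-k}\Big).
\end{gather*}
It has the form of the Lax operator of the Toda lattice. As in \cite{CH}, the variables $\alpha_k$ and $\beta_k$ record fixed and moving tangencies of order $k$ to a line.

\begin{theorem}\label{main}
There is a unique series $Z$ over $\mathbb Q(q^{1/2})$ such that $Z|_{t=0}=0$ and
\begin{equation}\label{rec}
\frac{\partial Z}{\partial t_k}=H_k(L)\qquad\text{for all }k\ge1.
\end{equation}
For a partition $\lambda=(k_1,\dots,k_r)$ of $3d-1$, the coefficient of $\beta_1^d$ in $\partial_{t_{k_1}}\cdots\partial_{t_{k_r}}Z$ is regular at $q=-1$, and its value there is $W_d(\lambda)$.
\end{theorem}

Equation \eqref{rec} expresses the terms with $r$ constraints through those with fewer. Together with \eqref{expand}, it determines all the numbers $W_d(m;m')$. The first two right-hand sides are
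\[
H_1=\sum_k[k]^2\beta_k\frac{\partial Z}{\partial\alpha_k}+\tr E,\qquad
H_2=\frac1{[2]}\tr\Big(\frac{V^3}3+V(X)\big(E(q^{1/2}X)+E(q^{-1/2}X)\big)\Big).
\]
At $q=-1$, the factor $[k]^2$ is $1$ for odd $k$ and $0$ for even $k$. So the first equation alone gives the genus zero formula of \cite[Theorem 4]{IKS} for the plane.

\subsection{Real contacts}

Let $\Phi$ be the restriction of $Z$ to $q=-1$, $\alpha=0$, $\beta=(1,0,0,\dots)$ and $t_2=t_4=\dots=0$. It is the exponential generating function of the $W_d(\lambda)$ with odd parts. Let $\kappa_j=2,5,32,\dots$ be the value of $c_{3j-1}$ on the commutative polynomial $x+y+1/xy$.

\begin{corollary}\label{real}
One has
\[
1-\sum_{j\ge1}\frac{\partial\Phi}{\partial t_{2j-1}}z^j=
\Big(1-2\frac{\partial\Phi}{\partial t_1}z+\sum_{j\ge1}(-1)^j\kappa_jz^{3j}\Big)^{1/2}.
\]
In particular, $W_d(\lambda)\ge0$ if all the parts are odd and at most $9$. The bound is sharp, since $W_4(11)=-2$.
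\end{corollary}

For example, $\partial_{t_3}\Phi=\frac12(\partial_{t_1}\Phi)^2$ gives $W_4(3,1^8)=99$. The values $W_4(1^{11})=240$ and $W_4(2,1^9)=144$ are known \cite{ABLM}. For quartics with a fixed triple point through eight further points, \eqref{expand} then gives $(240-3\cdot144+2\cdot99)/6=1$, as it must.

\section{Invariance of the signed counts}

\subsection{Orientation}

Write a map $f:\PP^1\to\PP^2$ of degree $d$ as a triple $A=(A_0,A_1,A_2)$ of polynomials in $z$, and put $x=A_1/A_0$, $y=A_2/A_0$. Consider the map $\delta A\mapsto\det(A,A',\delta A)$ from variations modulo $\mathfrak{gl}_2$ to polynomials of degree at most $n-1$. Both spaces have dimension $n$. The determinant $R(A)$ of this map is an $SL_2$-invariant polynomial of degree $6(d-1)$.

\begin{lemma}\label{R}
One has $R\ne0$ exactly on immersions. After a choice of the sign of $R$, one has $\sgn R=\wel$ on real immersions.
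\end{lemma}

\begin{proof}
The kernel consists of the variations everywhere tangent to the curve. All of them are reparameterizations exactly when $f$ is an immersion. For $d=1$, $R$ is constant, and for $d=2$ it is a multiple of $(\det A)^2$.

For $d\ge3$ the non-immersions form an irreducible hypersurface, whose general point has one ordinary cusp. Consider a transverse family, locally $(z^2,z^3+\epsilon z)$. At $\epsilon=0$ the kernel is spanned by $f'/z$, the cokernel is evaluation at $0$, and the derivative in $\epsilon$ pairs them non-trivially. So $R$ has a simple zero. Crossing this hypersurface also changes $\wel$. Triples with a common root have codimension two, and the claim follows.
\end{proof}

\subsection{Colliding points}

Let $\mathcal Y$ be the $2n$-dimensional manifold of birational maps $f$ with marks $z_1,\dots,z_n\in f^{-1}(\C^2)$, modulo reparameterization. The marks may coincide. Let $b=(\xi_1,\dots,\xi_n,\rho)$, where $\xi_j\in\C$ and $\rho$ is a polynomial of degree less than $n$. Consider on $\mathcal Y$ the system
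\begin{equation}\label{sys}
x(z_j)=\xi_j\quad(1\le j\le n),\qquad y-\rho(x)\equiv0\mod\prod_j(z-z_j).
\end{equation}
The last $n$ equations are the coefficients of the remainder. Use the volume form
\[
\Omega=\pm\prod_jA_0(z_j)^{-3}\,dA\,dz_1\cdots dz_n/\mathrm{vol}(GL_2).
\]
Both $R$ and $\Omega$ take values in squares of real line bundles, pulled back from the space of unmarked curves. We trivialize these bundles near the finite sets considered. The group $S_n$ permutes the $z_j$ and the $\xi_j$.

Call $b$ \emph{good} if \eqref{sys} has finitely many solutions, and the scheme $\{y=\rho(x),\ \prod(x-\xi_j)=0\}$ lies on no reducible or non-reduced curve of degree $d$ with rational components. The curve of any solution contains this scheme. So the good $b$ form a Zariski open set, over which the solutions form a finite proper family. Let $V_b$ be the algebra of solutions with its residue form.

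The Jacobian of \eqref{sys} at a solution is $R$. Indeed, the part of $dx\wedge dy$ at $z_j$ that contains $dz_j$ is $dz_j\wedge\det(A,A',\delta A)(z_j)/A_0(z_j)^3$. So the Jacobian of $(x(z_j),y(z_j))_j$ is $R$ times the Vandermonde determinant of the marks. Passing from values to the remainder removes the Vandermonde factor. Coinciding marks follow by continuity. For generic $b$ the form is thus a sum of terms $aa'/R$, and by continuity it is $S_n$-equivariant for all good $b$.

\begin{lemma}\label{good}
A generic $b$ with prescribed equalities among the $\xi_j$ is good. The curves satisfying generic contact conditions of total order $n$ are immersed.
\end{lemma}

\begin{proof}
Place the scheme on a smooth cubic, at generic points of the cubic. A curve of degree $d$ with rational components that contains the scheme has just one further intersection with the cubic. If the curve were a sum of two, one of them would cut out a divisor supported at the generic points, which is impossible. The solutions therefore form a complete variety. It maps with finite fibres to the affine space of curves cutting out a given divisor on the cubic, so it is finite.

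For the second claim, take a general member of a family that dominates the space of conditions. At a mark $z_j=0$ of order $k$, write $y=\rho(x)+z^kh$. A variation gives the polynomial $\varphi=\det(A,A',\delta A)$ of degree $n-1$, which locally is a unit times
\[
\delta\rho(x)\,x'+z^k\delta h\,x'-\delta x\,(z^kh)'.
\]
If the $j$-th condition is kept fixed, $\varphi$ has order at least $k$ there.

Now vary the $j$-th condition only. Sliding the point along the arc gives order at least $k-1$. Let $a$ be the order of $x-\xi_j$, and put $e=\lceil k/a\rceil$. The variation $\delta\rho=(x-\xi_j)^{e-1}$ gives order exactly $ae-1\ge k-1$. For degree reasons the two polynomials are proportional. So some variation with $\varphi=0$ moves the point, and by the fact quoted in Section~\ref{counts} the branch there is smooth. The second polynomial has no zeros outside the marks, so $f$ is an immersion elsewhere too.
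\end{proof}

Let $\tau$ be complex conjugation followed by a permutation of cycle type $\lambda$. A generic $b$ fixed by $\tau$ is a configuration of type $\lambda$. Birational maps have no automorphisms, so the solutions fixed by $\tau$ are exactly the real curves satisfying this configuration. By Section~\ref{residues} and Lemmas~\ref{R} and~\ref{good},
\begin{equation}\label{local}
\sig(\tau|V_b)=W_d(\lambda)\ \text{computed at }b.
\end{equation}
The left-hand side is locally constant on all good $b$ fixed by $\tau$.

Now let $b$ be good, with the points $(\xi_j,\rho(\xi_j))$ forming clusters of sizes $m_1,\dots,m_r$ at $p_i=(x_i,y_i)$. Here real and imaginary points are listed together. Put $G=\prod S_{m_i}$, and let $P_i$ be the monic polynomial whose roots are the marks of the $i$-th cluster. Assume that $b$ is fixed by an involution $\tau_0$, which is conjugation followed by the exchange of conjugate clusters.

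\begin{lemma}\label{signpart}
The sign-isotypic part $V_b^{\sgn}$ is the residue space of the system
\begin{equation}\label{mult}
A_1-x_iA_0\equiv A_2-y_iA_0\equiv0\mod P_i\qquad(1\le i\le r)
\end{equation}
on $\mathcal Y/G$. Up to a constant and squares of units, the volume form is
\[
\Omega'=\prod_i\Res(A_0,P_i)\prod_{i<j}\Res(P_i,P_j)\;dA\,\prod_idP_i/\mathrm{vol}(GL_2).
\]
For this form, the local degree at a real immersed curve is the sign $\wel$ of its strict transform.
\end{lemma}

\begin{proof}
Anti-invariant functions have the form $\Delta a$, where $a$ is invariant and $\Delta$ is the product of the Vandermonde determinants of the clusters. The equations $x(z_j)=x_i$ are obtained from the remainders of $x-x_i$ modulo $P_i$ by a matrix of determinant $\Delta$. By the transformation law for residues, $\langle\Delta a,\Delta a'\rangle$ is the residue of $aa'\Delta\Omega$ for the system of remainders. The form $\Delta\Omega$ descends to a volume form on $\mathcal Y/G$. Both pairings are non-degenerate, so this identifies the two spaces, up to the factor $|G|$.

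Splitting the last congruence of \eqref{sys} according to the $P_i$ contributes $\prod\Res(P_i,P_j)$. Replacing $\rho(x)$ by $y_i$ is a unipotent change, and clearing the denominators contributes a square. This gives $\Omega'$.

An immersed curve satisfying \eqref{mult} gives a free $G$-orbit of simple solutions of \eqref{sys}. The orbit contributes $\sgn R$ times the sign of the element of $G$ by which $\tau_0$ moves one of its points. This sign has a factor $-1$ for each pair of conjugate branches at a real $p_i$. Blowing up changes $\wel$ by the same factor.
\end{proof}

\subsection{Moving multiple points}

\begin{lemma}\label{euler}
The sum of the local degrees of \eqref{mult} does not depend on the generic real configuration $p$.
\end{lemma}

\begin{proof}
\emph{A set of codimension two.} Call $p$ bad if some rational curve of degree $e\le d$ has total multiplicity greater than $3e$ at the $p_i$. This is a closed condition on distinct points, and it fails for points on a smooth cubic $C$. Suppose that it held along a hypersurface. The equation of that hypersurface would vanish on $C^r$ only along diagonals. After fixing all points but one generically, some plane curve would cut out on $C$ a divisor supported at generic points, which is impossible. Hence any two generic real configurations of the same type are joined by a path with no bad points.

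\emph{A smooth ambient stack.} Let $Q$ be the toric variety with homogeneous coordinates $A_0,A_1,A_2$ of class $H$, $P_i$ of class $E_i$, and $U_i,V_i$ of class $H-E_i$. We require that $A\ne0$, that $(U_i,V_i)\ne0$, and that no two of $A_0,P_1,\dots,P_r$ vanish together. The blow-up of the plane at $p$ is cut out in $Q$ by
\begin{equation}\label{ci}
A_1-x_iA_0=P_iU_i,\qquad A_2-y_iA_0=P_iV_i .
\end{equation}
Put $K=3H-\sum E_i$. Consider genus zero stable maps to $Q$ of degrees $(d;m_i)$. Let $\mathcal S$ be the open substack where one component has $K$-degree $1$ and $E_i$-degrees at least $-1$, while the others have $K$-degree $0$ and non-negative $E_i$-degrees. On such a curve the bundles $H$, $E_i$ and $H-E_i$ have no $H^1$. So $\mathcal S$ is smooth, and the reducible curves form a normal crossing divisor.

Equations \eqref{ci} give a section of the bundle $H^0(f^*H)^{\oplus2r}$. Its rank is $\dim\mathcal S$, and its determinant is a square. If $p$ is not bad, every stable map to the blow-up in our class lies in $\mathcal S$, so the zero locus is proper. For generic $p$, the cubic shows that every rational curve of degree $\le d$ in the blow-up has positive $K$-degree. Then all zeros are irreducible curves, and elimination of $U_i,V_i$ gives \eqref{mult}.

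\emph{Orientation.} On the locus of irreducible curves take $\Omega'\prod dU_i\,dV_i$. Its weights for $H$ and $E_i$ are $6d+2+2\sum(d-m_i+1)$ and $4d-2(d-m_i+1)$. Their halves define a line bundle, so the form identifies the canonical bundle with a square.

Consider a boundary divisor whose tail has degrees $(e;\mu_i)$, where $\sum\mu_i=3e$. Let $\epsilon$ be the smoothing parameter and $z_0$ the position of the node. For a coordinate of degree $a$ on the tail, the coefficient of $(z-z_0)^j$, $j\le a$, carries the factor $\epsilon^{a-j}$. Exchanging the affine group of the tail for $(z_0,\epsilon)$ contributes $\epsilon^{-2}$. The resultants vanish to orders $e\mu_i$ and $\mu_i\mu_j$. So, modulo $2$, the order of the form is
\[
\frac{3e(e+1)}2+\sum_i\frac{\mu_i(\mu_i+1)}2+\sum_{i<j}\mu_i\mu_j+e\sum_i\mu_i=3e(3e+1)\equiv0 .
\]
The identification with a square therefore extends to $\mathcal S$.

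Give $\mathcal S$ the real structure that exchanges conjugate indices. Its real points form an orbifold, on which our bundle is now relatively oriented. The Euler number of a section with compact zero set is invariant under proper homotopies. For generic $p$ it is the sum of the local degrees.
\end{proof}

\subsection{Proof of Theorem~\ref{inv}}

By Lemma~\ref{signpart},
\begin{equation}\label{average}
W_d(m;m')=\sig(\tau_0|V_b^{\sgn})=\frac1{|G|}\sum_{g\in G}\sgn(g)\,\sig(g\tau_0|V_b).
\end{equation}
The left-hand side is invariant by Lemma~\ref{euler}. By \eqref{local}, each term on the right is a contact count at a generic configuration near $b$.

Apply this to a generic configuration $b$ of type $\lambda$. The elements $g\tau_0$ of type $\lambda$ are conjugate under $G$, and all the others have more cycles. Descending induction on the number of parts shows that $W_d(\lambda)$ is invariant.

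Finally, $\mathsf e_m=\frac1{m!}\sum_{g\in S_m}\sgn(g)\,\mathsf p_{\mathrm{type}(g)}$. On two conjugate clusters, $(g_1,g_2)\tau_0$ has the doubled cycle type of $g_1g_2$. So \eqref{average} is \eqref{expand}. \qed

\section{Proof of the recursive formula}

We first solve \eqref{rec} by a count of tropical curves. The tropical limit of the real count turns out to have different weights at the marked vertices. We then show that this difference does not affect the total.

\subsection{Tropical sums}\label{sums}

Fix generic points $P_j\in\R^2$, variables $\theta_j$ with $\theta_j^2=0$, and polynomials $f_j$ in the coefficients $B_v$, $v\ne0$. Fix also weights $B^0_v$ for \emph{free} ends. There may be some weighted \emph{fixed} ends on given generic lines, each used at most once.

A \emph{tropical curve} is a tree mapped to $\R^2$, with non-zero integer edge vectors and with marked vertices at some of the $P_j$. Each component of the complement of the marked vertices has exactly one free end, and is oriented towards it. The other vertices are trivalent and balanced. The weight of the curve is $1/|\Aut|$ times the product of:
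\begin{itemize}
\item the weights of its ends;
\item $[\,|v\wedge v'|\,]$ for each vertex where $v$ and $v'$ merge;
\item $\theta_j\,\partial_{v_1}\cdots\partial_{v_s}f_j(0)$ for a vertex at $P_j$ with legs $v_1,\dots,v_s$, where $\partial_v=\partial/\partial B_v$.
\end{itemize}
The \emph{tropical sum} is the total weight of all curves.

A \emph{disc} at a point $P$ is defined in the same way, with one additional univalent source at $P$. Let $B_v(P)$ be the total weight of the discs leaving $P$ with vector $v$. Cutting a curve at $P_j$ shows that
\begin{equation}\label{cut}
\text{the coefficient of $\theta_j$ in the tropical sum is }f_j(B(P_j)).
\end{equation}
Here and below $B(P_j)$ is computed with $\theta_j=0$.

A \emph{wall} is a tree of the same kind in which one free end has an arbitrary vector and weight one; we identify the wall with that ray. A disc is thus a path that bends by merging with walls. Put
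\[
D_uB=\sum_v[v\wedge u]B_{v+u}M^v .
\]
This is a multiple of the commutator with $M^{-u}$. So $dH_k(D_uB)=0$.

\begin{lemma}[cf.\ \cite{Gr}]\label{walls}
Suppose that $df_j(D_uB)=0$ at $B=B(P_j)$, for all $j$ and $u$. Then $B(P)$ is locally constant off the walls. Crossing a wall with vector $u$ and weight $\omega$ changes it by the automorphism $1\pm\omega D_u$.
\end{lemma}

\begin{proof}
Move $P$ along a generic path. A disc degenerates in one of three ways. If its first edge shrinks, then $P$ crosses a wall, and we get the stated change. If two trivalent vertices collide, the resolutions cancel by the identity
\[
[a\wedge b]\,[(a+b)\wedge c]+[b\wedge c]\,[(b+c)\wedge a]+[c\wedge a]\,[(c+a)\wedge b]=0,
\]
as in \cite{IM}. Finally, an edge of the path with vector $u$ may pass through $P_j$. It merges with the legs $v$ having $v\wedge u>0$ on one side, and with those having $v\wedge u<0$ on the other. The difference is a multiple of $\sum_v\partial_vf_j\,[v\wedge u]B_{v+u}(P_j)=0$.
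\end{proof}

\subsection{Solution of the recursion}\label{solution}

Take $f_j=H_{k_j}$. Give weight $1$ to the free ends $(0,-1)$ and $(1,1)$. Give weight $[k]\beta_k$ to a free end $(-k,0)$, and weight $1/[k]$ to a fixed end $(-k,0)$. By \eqref{cut} and Lemma~\ref{walls}, the tropical sum does not depend on the $P_j$. Let $Z$ be the generating function of these sums, exponential in the $t_k$ (marked vertices) and in the $\alpha_k$ (fixed ends). The following argument also shows, by induction on the number of points, that the heights of the fixed ends do not matter.

As in \cite{IKS}, put all the points and fixed ends in a horizontal strip, and move one point $P$ far to the left. By induction along the orientation, all edges above the strip point upwards. Merging would increase their vertical components, so they are ends $(1,1)$. Similarly, all edges below the strip are ends $(0,-1)$. Inside the strip, a non-horizontal edge stays within bounded distance of some marked point. Hence the walls met near $P$ are horizontal. They are fixed ends, or left ends of curves through the other points.

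There are four kinds of discs at $P$. A leg $(-k,0)$ is a free end, of weight $[k]\beta_k$. A leg $(k,0)$ is a new fixed end for the other points, of total weight $[k]\,\partial Z/\partial\alpha_k$. These two kinds give $V(X)$. An upward or downward leg merges with any set of the horizontal walls on its side of $P$. Each merging has the factor $[k]$, so the walls enter with the weights $\alpha_k$ and $\partial Z/\partial\beta_k$. Thus
\[
B(P)=E_-(q^{-1/2}X)\,Y+V(X)+Y^{-1}E_+(q^{-1/2}X),\qquad E_+E_-=E .
\]
In a word of $Y$-degree zero the up and down steps pair off level by level. So $\tr B(P)^j=\tr L^j$, and \eqref{cut} becomes \eqref{rec}. Every curve has at least two free ends, and hence a marked vertex, so $Z|_{t=0}=0$. Uniqueness is clear.

\medskip\noindent\emph{The limit $q=-1$.} Call $v$ \emph{even} if $v\in2\Z^2$, and \emph{odd} otherwise. Write $B=B^o+[2]\tilde B$, where $B^o$ is odd and $\tilde B$ is even. At $q=-1$ the even elements of $\mathcal A$ are central, and $(B^o)^2$ is even. So the odd powers of $B^o$ have zero trace. Each monomial of $c_{2k}$ contains the trace of an odd power. It follows that every $H_k$ has a limit $H_k^-(B^o,\tilde B)$.

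In these coordinates, the weight of a trivalent vertex is multiplied by $[2]$ for an even outgoing edge, and divided by $[2]$ for each even incoming edge. With $m=|v\wedge v'|$, its limit is
\begin{equation}\label{rule}
[m]\ \text{ if $v,v'$ are both odd},\qquad (-1)^{m/2-1}\,m/2\ \text{ otherwise}.
\end{equation}
So the coefficient in Theorem~\ref{main} is regular at $q=-1$. Its value is the tropical sum with the weights \eqref{rule} and $f_j=H^-_{k_j}$. From now on $q=-1$.

\subsection{Signs of curves in the torus}

Choose coordinates on the torus so that a plane curve has ends $(-1,0)$, $(0,-1)$, $(1,1)$. Here an end with vector $v$ is a point $s$ near which $f\sim(z-s)^v$. Take a positively oriented basis $F,G$ of monomials, and let $\ell(v)$ be the order of $F$ at such an end. Choose $F$ so that $\ell$ has no non-trivial integer zero in a ball, large in terms of $d$. Only vectors in this ball will occur.

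Let $C$ be a real rational curve with $N$ ends and with an oriented real circle. List its real ends in cyclic order, followed by the conjugate pairs. Put $g=d\log G/dz$ and
\[
\eps_0(C)=i^{\,N+\sum_{a<b}v_a\wedge v_b}\prod_{\text{real ends}}\sgn\ell(v_a),\qquad
\eps(C)=\eps_0(C)\prod_o\sgn g(o).
\]
The last product runs over the real zeros of $d\log F$ of odd multiplicity.

The sum $\sum v_a\wedge v_b$ has the parity of the number of odd real ends. Hence reversing the orientation multiplies $\eps$ by $-1$ for each even real end.

Suppose that $C$ is close to a tree of curves whose edge vectors are non-zero, and on which $g$ does not vanish at the real zeros of $d\log F$. The necks contain no zeros of $d\log F$, and the exponent of $i$ is additive modulo $4$, apart from $-2$ for each edge. Therefore
\begin{equation}\label{product}
\eps(C)=\prod_{\text{real vertices}}\eps(C_V)\prod_{\text{conjugate pairs of vertices}}(-1)^{\text{valence}}.
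\end{equation}

We need two values. For a curve with real ends $v,v',-v-v'$ in this order, evaluation of $g$ at the only critical point gives $\eps=\sgn(m)\,i^{m-1}$, where $m=v\wedge v'$. For odd $m$ this is $[\,|m|\,]$. For a curve with real ends $v,-v-2v'$ and a conjugate pair $v',v'$, where $m\neq0$, one gets $\eps=(-1)^{m-1}$. By continuity it suffices to check this for $z^v(1+z^2)^{v'}$. There, either the two real ends have opposite signs of $\ell$ and there are no real critical points, or they have equal signs and there are two critical points with opposite values of $g$.

\begin{lemma}\label{sign}
On immersed plane curves of degree $d$ with $3d$ ends, $\wel=\pm\eps$, with a sign depending only on $d$.
\end{lemma}

\begin{proof}
Follow a generic path of real triples $A$. At a cusp, $g$ changes sign at one critical point, and $\wel$ changes too. (For $d=2$ the non-immersions are double lines, with two such points, and neither sign changes.) When the curve passes through a toric fixed point, two ends with $m=\pm1$ are exchanged, and $\eps$ is unchanged by \eqref{product}. At a tangency with a toric line, two equal real ends become conjugate. One real critical point stays near them with the same sign of $g$, so $\eps$ is again unchanged.
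\end{proof}

\subsection{The tropical limit}\label{limit}

Take $p_j=\xi_jT^{P_j}$ with $T\to+0$, and the arcs $F=F(p_j)$. The $P_j$ are generic rational points. The $\xi_j$ are generic points of the torus, real for real constraints; a conjugate pair uses $\xi_j,\bar\xi_j$ and one point $P_j$. We consider rational curves in the torus with arbitrary ends. We also allow one real end with an odd vector to be fixed. This means that its \emph{moment}, the value there of the primitive monomial with no zero or pole there, is a generic power of $T$.

A \emph{vertex curve} for a contact of order $k$ at $\xi_j$ is a solution with $k+1$ ends. A vertex curve for the two contacts at $\xi_j,\bar\xi_j$ is a solution with $2k+1$ ends.

\begin{lemma}\label{shape}
A curve with $N$ free ends and at most one chosen branch at each constraint has total contact at most $N-1$. If the prescribed total is $N-1$, then all solutions are simple for small $T$, and their limit trees have the following shape.
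\begin{itemize}
\item The marks lie on vertex curves.
\item Each component of the complement of the marked vertices has one free end.
\item At each other vertex, the conjugation orbits of incoming edges of a real solution have linearly independent vectors.
\end{itemize}
\end{lemma}

\begin{proof}
Work over Puiseux series, and take the tree of the stable model with its map to $\R^2$. A \emph{cluster} is a connected component of the preimage of some $P_j$ that contains a mark. A \emph{branch} is a component of the complement of the clusters.

Every branch has a free end. Otherwise balancing gives $\sum v\wedge P_j=0$, summed over its legs, with one more term for a fixed end. By genericity there is no fixed end, and the legs at each $P_j$ sum to zero. The branch lies in the convex hull of its points $P_j$, so this fails at an extreme point.

Consider a component of a cluster on which the limit map is non-constant, with $\nu$ ends. A mark of order $k$ either lies on such a component, or lies on a tree of constant components. In the second case, by the argument principle, the adjacent non-constant components have total contact at least $k$ there. Each component meets that tree at most once.

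Since $d\log F$ has $\nu-2$ zeros, the contact at one point is at most $\nu-1$. The total contact at two points over $\xi_j,\bar\xi_j$ is at most $\nu$. Equality would leave finitely many covers $F$, and so finitely many values of $G(\xi_j)/G(\bar\xi_j)$, which genericity excludes. Thus
\begin{equation}\label{valence}
\text{valence of a cluster}\ \ge\ \text{its total contact}+\text{number of its non-constant components}.
\end{equation}
The number of branches is $1+\sum(\text{valence}-1)$, and it is at most $N$. This gives the bound. Equality, together with stability, gives the first two properties.

Orient each branch towards its free end. For a point $P$ on an edge with vector $v$, the number $v\wedge P$ is a non-zero linear form in the data of the legs and fixed end behind the edge. Different orbits of incoming edges involve disjoint data. So a linear relation among their vectors would contradict genericity. This gives the third property.

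Near a given tree, use as coordinates the moduli of its components, the parameters of its nodes, and a translation, rescaled by the appropriate powers of $T$. The equations converge to a leading system, which says that the marked components satisfy their conditions at the $\xi_j$. The ramification conditions on $F$ are transverse, by Riemann's existence theorem. The other equations prescribe the generic values $\xi_j,\bar\xi_j$, and the system is square. By Sard's theorem its solutions are simple, so each lifts to exactly one solution.
\end{proof}

Let $U=\sum U_{2v}M^{2v}$ be an even element. Give a real end with an odd vector $v$ the weight $B^o_v$, and a conjugate pair of ends with vector $v$ the weight $U_{2v}$. Real ends with even vectors get weight zero. Let $h_k(U)$ be the sum of $\prod U_{2v}/|\Aut|$ over the complex vertex curves for one contact of order $k$. For odd $k$, let $\cH_k$ be the sum of $\eps\cdot\text{weight}/|\Aut|$ over the real vertex curves. For a conjugate pair of order $k$, put
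\[
\cH_{2k}=\sum_{\text{real vertex curves}}\frac{\eps\cdot\text{weight}}{|\Aut|}+(-1)^{k-1}\,dh_k|_U(\tilde B).
\]

Given weights $B^0,U^0$ of this kind for the free ends, let $U(P)$ be the total weight of the discs whose path is even and whose final end is weighted by $U^0$. Put $f_j=\cH_{k_j}(\,\cdot\,;U(P_j))$. These two definitions are inductive in the number of points.

\begin{lemma}\label{corr}
The weighted sum of $\eps$ over the real solutions is the coefficient of $\prod\theta_j$ in the tropical sum with these $f_j$ and the weights \eqref{rule}.
\end{lemma}

\begin{proof}
On a component of a leading solution, $g$ does not vanish at an unmarked zero of $d\log F$. Otherwise the torsion of the normal sheaf would give a first-order deformation of the solution. A real mark is a zero of even multiplicity, both before and in the limit, and does not enter $\eps$. So \eqref{product} applies.

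Suppose that a real edge has an even vector. Changing the sign of its node parameter preserves the leading system. It reverses the orientation of one half of the curve, and that half has exactly one even real end. So $\eps$ changes sign, and such trees contribute zero.

In the remaining trees, draw each conjugate pair of edges as one edge with the doubled vector. We solve the leading system along the orientation. An incoming edge with vector $v$ brings a parameterized cylinder $\sigma\mapsto\xi\sigma^v$, and the gluing parameter is $\sigma$. By Lemma~\ref{shape} there are three kinds of unmarked vertices. Let $v,v'$ be the undoubled incoming vectors, and put $m=|v\wedge v'|$.
\begin{itemize}
\item \emph{Two real edges.} The equation is $\sigma_1^{v}\sigma_2^{-v'}=\mathrm{const}$. Since $m$ is odd, it has one real solution, of sign $[m]$.
\item \emph{A real edge and a conjugate pair.} Put them at $0$ and at $\delta,\bar\delta$, where $|\delta|=1$. The equation is $(\sigma_1\delta)^{v}\sigma_2^{-v'}=\mathrm{const}$, with $\sigma_1\in\R^*$, $\sigma_2\in\C^*$, and $(\sigma_1,\delta)$ taken up to sign. It has $m$ solutions, of sign $(-1)^{m-1}$.
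\item \emph{Two non-real edges.} There are two ways to match the two conjugate pairs, and $m$ solutions for each. The sign is $-1$.
\end{itemize}
After doubling, these are the weights \eqref{rule}.

Non-real legs that lead away from the real part carry complex discs, of total weight $U(P_j)$. Real marked vertices therefore give the sums over real vertex curves. A non-real marked vertex has exactly one leg leading to the real part, and it has sign $(-1)^{k+1}$. It gives the last term of $\cH_{2k}$.
\end{proof}

\subsection{Weights of the marked vertices}

Call $(B,U)$ \emph{matched} if $(B^o)^2-U$ is a scalar. This is the matrix factorization identity familiar from mirror symmetry (cf.\ \cite{CHL}).

\begin{lemma}\label{trees}
One has $h_k(U)=c_k(U)/k$. For odd $k$, one has $\cH_k=H_k^-$ on matched pairs.
\end{lemma}

\begin{proof}
Normalize $F=1$ at the mark. On a vertex curve, $F$ is branched only over $0,1,\infty$, and $F$ and the labels of the ends determine $G$. Take the graph $F^{-1}[-\infty,0]$ and collapse its unmarked faces, which are digons. As in \cite{PZ}, this is a bijection onto the bicoloured plane trees with $k$ edges of positive integer weights. The vertices are the ends $v$, coloured by $\sgn\ell(v)$, and the weights at $v$ sum to $|\ell(v)|$. Real vertex curves correspond to trees with a reflection. The real ends are the vertices on its axis, in the same order.

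Let $(\cdot)_\pm$ denote the part with $\pm\ell>0$. Order by order in $1/w$, there is a unique factorization $w-B=\zeta(1-S_+)(1-S_-)$ with $\zeta$ a scalar and $S_\pm=(S_\pm)_\pm$. Taking $\tr\log$ shows that $\zeta$ is as in \eqref{ck}. Comparing parts gives
\begin{equation}\label{wh}
\begin{gathered}
\zeta S_+=\big(B(1-S_-)^{-1}\big)_+,\qquad \zeta S_-=\big((1-S_+)^{-1}B\big)_-,\\
\sum_kc_k\zeta^{-k}=\tr B(1-S_-)^{-1}.
\end{gathered}
\end{equation}
In the commutative case the first two equations are the recursion for planted trees. The third then counts our trees rooted at a corner of a positive vertex. There are $k$ such corners, so $c_k=kh_k$.

Now let $B=B^o$. Changing the sign of the odd part is an anti-automorphism $a\mapsto\bar a$, and $a\bar a$ is central. Put $1-N_\pm=(1-S_\pm)(1-\bar S_\pm)$. Then $w^2-B^2=\zeta^2(1-N_+)(1-N_-)$. Since $(B,U)$ is matched, $N_\pm$ count the planted trees weighted by $U$. Equations \eqref{wh} become
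\[
\zeta S_+=\Big(\frac{B(1-\bar S_-)}{1-N_-}\Big)_+,\quad
-\zeta\bar S_-=\Big(\frac{B(1-S_+)}{1-N_+}\Big)_-,\quad
\sum_kc_k\zeta^{-k}=\tr\frac{B(1-\bar S_-)}{1-N_-}.
\]
Iteration lists the symmetric trees. The axis, which has an even number $2s$ of vertices, is read from its positive end. Each of its vertices carries a sequence of planted trees on the left side.

Such a tree appears with the sign $(-1)^{s-1}i^{\sum v_a\wedge v_b}$. The colours alternate along the axis, so its sign $\eps$ is $i^{k+1}(-1)^si^{\sum v_a\wedge v_b}$. The ratio is $i^{k-1}=[k]$.
\end{proof}

\begin{lemma}\label{even}
One has $\cH_{2k}=H^-_{2k}$ on matched pairs.
\end{lemma}

\begin{proof}
We show that $d\cH_{2k}(D_uB)=0$ for odd $u$ on matched pairs, and then reduce $B$ to a simple form.

Consider the real curves with the two conjugate contacts, $2k+1$ free ends weighted by $B^o$ and $U$, and a real end $e$ with vector $-u$ and positive moment $\mu$. Let $\mathcal M$ be their moduli space. For generic $\xi_j$ it is a smooth real curve. By Lemma~\ref{corr}, the weighted signed counts for very small and very large $\mu$ differ by $\pm d\cH_{2k}(D_uB)$. So we must show that the count does not depend on $\mu$.

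\emph{Step 1: orientation of $\mathcal M$.} Besides the marks $z_1,\bar z_1$, the form $d\log F$ has two zeros $o_1,o_2$. They differ from the marks, since otherwise $F$ would be rigid, as in Lemma~\ref{shape}. Impose only the conditions on $F$, and attach to a variation the form
\[
\varphi=\delta\log F\;d\log G-\delta\log G\;d\log F .
\]
The function $\psi=-\varphi/d\log F$ is the variation of $\log G$ at constant $F$. It lies in $H^0(\mathcal O(o_1+o_2))$. Its principal part is $-g$ times that of the vector field $\delta\log F/d\log F$, and the latter parameterizes the variations of the cover $F$. The values of $\psi$ at $z_1,\bar z_1,e$ are coordinates on $H^0(\mathcal O(o_1+o_2))$. They are the variations of $\log G(z_1)$, of $\log G(\bar z_1)$, and of a multiple of $\log\mu$. So the Jacobian of these three functions is a unit times $g(o_1)g(o_2)$. Hence $\mathcal M$ has an orientation for which $\eps=\sgn d\mu$, and the count can jump only at the ends of $\mathcal M$.

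Explicitly, a tangent vector of $\mathcal M$ has $\varphi=\varkappa\,\omega$, where
\[
\omega=(z-z_1)^k(z-\bar z_1)^k\,dz\Big/\prod_{\text{ends}}(z-s_a).
\]
Evaluation at $o_2$ gives $g(o_2)\,\delta\log F(o_2)=\varkappa\,\omega(o_2)$, and $\delta\log\mu$ is a constant multiple of $\varkappa\operatorname{res}_e\omega$. So, up to a fixed sign, $|F(o_2)|$ increases in the positive direction when
\begin{equation}\label{orient}
\eps_0\;g(o_1)\,\omega(o_2)\operatorname{res}_e\omega>0 .
\end{equation}

\emph{Step 2: the ends with $\mu\not\to0,\infty$.} Take the limit tree, with the constraint at the origin and $e$ on a line through the origin. Each branch contains an end, and \eqref{valence} holds.

Suppose that there are two clusters. They are conjugate, and they carry at least $2k$ non-real branches. So they are vertex curves, and the branch joining them contains just $e$ and one free end. Its two legs meet away from the origin, at a vertex whose edges are all collinear. The two legs then have equal moments, which is false for generic $\xi_j$.

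Suppose that there is one cluster with two non-constant components. Then \eqref{valence} is an equality, so both have positive contact. Both are real, because one carries $e$. So both are joined to $z_1$ and to $\bar z_1$, which gives a cycle.

Thus the limit is one vertex curve $C_0$ for the two contacts, and exactly two ends $v,v'$ collide, with $v+v'\ne0$.

\emph{Step 3: cancellation.} The curve $C_0$ is a simple solution. So for each splitting $v+v'$ of a real end of $C_0$, the difference $\delta$ of the two positions $s,s'$ is a local parameter. It is real for two real ends and imaginary for a conjugate pair. Let $o_2$ be the critical point near the collision. Then
\[
\log|F(o_2)|\sim\ell(v+v')\log|\delta|,\qquad
(o_2-s)(o_2-s')\sim-\frac{\ell(v)\ell(v')}{\ell(v+v')^2}\,\delta^2 .
\]
If $v$ precedes $v'$, then $\eps_0$ contains the factor $i^{v\wedge v'}\sgn\ell(v)\ell(v')$. By \eqref{orient}, for two free ends the boundary sign is $\eta\,i^{v\wedge v'}\sgn\delta^2$, where $\eta$ depends only on $C_0$ and its chosen end. The weighted sum of these signs is $\eta$ times the coefficient of $M^{v+v'}$ in $(B^o)^2-U$. This is zero.

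If one of the colliding ends is $e$, then $v\wedge v'=0$, since $\mu$ has a finite non-zero limit. Now $\operatorname{res}_e\omega$ changes sign with $\delta$, and the two orders cancel. This proves $d\cH_{2k}(D_uB)=0$.

\emph{Step 4: reduction.} We may assume that $B^o$ has generic coefficients on a polygon with an odd vertex $v_0$, and that the support of $\tilde B$ lies in this polygon. Allow series supported in the cone spanned by the polygon at $v_0$. Both $\cH_{2k}$ and $H^-_{2k}$ involve finitely many of their coefficients.

For an odd $v\not\equiv v_0\pmod2$, the vector $v-v_0$ is odd and $[v\wedge v_0]=\pm1$. So the flow of $D_{v_0-v}$ removes the term $M^v$ from $B^o$, changing only terms further along the cone. It preserves $(B^o)^2$ and both functions. We may therefore assume that all the exponents of $B^o$ are congruent to $v_0$.

A real vertex curve has an odd number of real ends, so none can now be balanced. For the same reason $c_{2k}(B^o)=0$ for all $q$. It remains to compare the terms linear in $\tilde B$. For an even $\eta$ one has $\tr\,\eta(w-B^o)^{-1}=w\tr\,\eta(w^2-(B^o)^2)^{-1}$. Differentiating \eqref{ck} at fixed $\zeta$ then gives $dc_{2k}|_{B^o}(\eta)=dc_k|_U(\eta)$. Since $[2]/[2k]=(-1)^{k-1}/k$ at $q=-1$, Lemma~\ref{trees} finishes the proof.
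\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Take $B^0=M^{(-1,0)}+M^{(0,-1)}+M^{(1,1)}$, and no fixed ends. The three monomials anticommute. So $U^0=(B^0)^2$ gives weight one to each conjugate pair of ends of a plane curve.

\begin{lemma}\label{matched}
Let each $f_j$ be either $\cH_{k_j}$ or $H^-_{k_j}$. Then $(B(P),U(P))$ is matched for every generic $P$.
\end{lemma}

\begin{proof}
By induction on the number of points, the pair is matched at each $P_j$. By Lemmas~\ref{trees} and~\ref{even}, the two choices of $f_j$ then have the same derivatives in $\tilde B$. So they give the same even walls and the same $U$. For odd $u$ the field $D_u$ is tangent to the matched locus, so $df_j(D_uB)=0$. For even $u$ one has $dh_k(D_uU)=0$.

A path that starts odd stays odd, by \eqref{rule}. So the proof of Lemma~\ref{walls} applies to $B^o$ and to $U$, and both change by the same automorphisms. Suppose that $(B^o)^2-U$ has a non-scalar term, and take one, $aM^v$, of lowest order in the $\theta_j$. This order is positive, the vector $v$ is even, and the term does not depend on $P$.

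Let $\Lambda$ be the maximum of the three linear functions $\Lambda_1=-x-y$, $\Lambda_2=2x-y$ and $\Lambda_3=2y-x$. It equals $1$ on the three end vectors. Move $P$ far away in an irrational direction along which $\Lambda=\Lambda_i$. On the path of a disc, the wedge product of position and edge vector starts large and changes by a bounded amount at each bend. So the path stays far from the $P_j$. There, a wall with vector $u$ increases the slope of $\Lambda$ along the path by $\Lambda(u)\ge1$. Between bends the slope does not decrease, by convexity, and its final value is $1$.

Hence the first vector of a disc has $\Lambda_i\le1$, and it has $\Lambda_i\le0$ if the disc bends. This gives $\Lambda_i(v)\le1$, and so $\Lambda_i(v)\le0$ by parity. As $\Lambda_1+\Lambda_2+\Lambda_3=0$, we get $v=0$, a contradiction.
\end{proof}

By \eqref{cut} and Lemmas~\ref{trees}--\ref{matched}, we can replace the $\cH_{k_j}$ by the $H^-_{k_j}$, one at a time, without changing the tropical sum. By Lemma~\ref{corr} and Section~\ref{solution}, the value in Theorem~\ref{main} is therefore $\sum\eps(C)$, taken over the real solutions for small $T$.

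Now perturb the arcs to generic ones. Each solution persists, since it is simple. No other solution appears. Indeed, a limit stable map has components of total contact at least $3d-1$. By Lemma~\ref{shape}, a component of degree $e$ has contact at most $3e-1$, with equality only if it has $3e$ ends. So the limit is one of our solutions. The same bound excludes multiple covers.

The perturbation does not change $\eps$, even if $g$ vanished at a real mark. To see this, let the new arc be $\log F=\rho(\log G)$. Near the mark, replace $\log F$ by $\log F-s\rho(\log G)$, for $0\le s\le1$. The curve stays immersed, so the product of $\sgn g$ over the nearby real critical points is constant. At $s=1$ there is a single critical point, of even multiplicity $k-1$, and the product is $1$.

By Lemma~\ref{sign} and Theorem~\ref{inv}, the value in Theorem~\ref{main} is $\pm W_d(\lambda)$, with a sign depending only on $d$. For $\lambda=(1^n)$ our tropical sum is Mikhalkin's formula for the Welschinger invariant \cite{Mi1}, and this invariant is positive \cite{IKS}. So the sign is $+$. \qed

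\subsection{Proof of Corollary~\ref{real}}

With real constraints only, there are no even walls, and $U=U^0$. By \eqref{cut}, $\partial\Phi/\partial t_k=H^-_k(B(P))$. In particular $\tr(B^o)^2=2\partial_{t_1}\Phi$, and Lemma~\ref{matched} gives $(B^o)^2=U^0+2\partial_{t_1}\Phi$. The odd powers of $B^o$ have zero trace, so $\zeta^2=\exp\tr\log(w^2-(B^o)^2)$. This means that
\[
w^2=\zeta^2+2\partial_{t_1}\Phi+\sum_j\kappa_j\zeta^{2-6j}.
\]
Put $z=-\zeta^{-2}$ and use $[2j-1]=(-1)^{j-1}$ to get the formula.

Up to order $z^5$, the radicand is $1-2\partial_{t_1}\Phi\,z-2z^3$. So for odd $k\le9$, the derivative $\partial_{t_k}\Phi$ is a polynomial in $\partial_{t_1}\Phi$ with non-negative coefficients. Non-negativity follows from $W_d(1^n)>0$ by induction on the number of parts greater than $1$. The coefficient of $z^6$ at $t=0$ gives $W_4(11)=-2$. \qed

\section{Concluding remarks}

\subsection{Congruences}

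The products of the $\mathsf e_m$ form a basis of the symmetric functions over $\Z$. By \eqref{expand}, the function $\lambda\mapsto W_d(\lambda)$ is therefore a virtual character of $S_{3d-1}$. In particular, for an odd prime $k$, replacing $k$ real points by one real contact of order $k$ preserves the count modulo $k$. This gives an independent check of the values above: $99\equiv240\pmod3$ and $-2\equiv240\pmod{11}$.

\subsection{Limitations}

The results concern rational curves; the tropical numbers of positive genus in \cite{IKS} are not generalized here. The higher equations \eqref{rec} have terms of both signs, so they do not decide whether the Welschinger invariants of all real blow-ups are non-negative for real points. Finally, if no multiplicity equals $1$, so that there is no point constraint, the formulas hold for the count by local degrees. In that case I have not identified this count with the symplectic invariant, unless all the curves are immersed.

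\end{document}
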